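\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Transition line and sharp threshold for multimodality in finite arrays of coupled bistable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically the shape of the equilibrium density of the mean of $N$ globally coupled, noisy, bistable units. Above a noise threshold $D_N^*\simeq 12\ln N/(\pi^2N)$, the density changes exactly once as the coupling grows, from monomodal to bimodal. The transition coupling is $1-1/N$ times its infinite size value, with a relative error $O(N^{-2})$ that is uniform in the noise strength. The threshold is sharp. We obtain it up to $o(1/N)$, and at that precision it depends on the parity of $N$. Below it further maxima appear, and we find the asymptotic value of their largest number. The consequences for the effective 1-dimensional Langevin equation are pointed out.
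\end{abstract}

\maketitle

The response of an array of bistable units to a weak force can be tuned through the noise, the coupling or the number of units \cite{pikovsky,cubero}. These resonances are usually explained by letting the mean of the array move in an effective potential with one or two wells. G\'omez-Ord\'o\~nez \textit{et al.} \cite{source} examined the equilibrium behind this picture by simulating arrays of 10 and 50 units. They located a line at which the density of the mean ceases to be monomodal, and observed that it depends little on the size. Here we prove that such a line exists and obtain its size dependence. We also find the noise level at which the picture with one or two wells breaks down, and count the wells beyond that point.

The array obeys
\begin{equation}
\dot x_i=x_i-x_i^3+\frac{\theta}{N}\sum_{j=1}^N(x_j-x_i)+\sqrt{2D}\,\xi_i(t),
\label{lang}
\end{equation}
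with $N\ge2$, $\theta\ge0$, $D>0$ and independent unit white noises $\xi_i$. We write $P^{\rm eq}(s)$ for the equilibrium density of $S=N^{-1}\sum_ix_i$.

For $N\to\infty$, symmetry is broken above a coupling $\theta_\infty(D)$ \cite{deszwa,dawson}. It solves $\theta\langle x^2\rangle=D$, the average being taken with the weight $\exp\{-[x^4/4+(\theta-1)x^2/2]/D\}$. K\"ursten, G\"utter and Behn \cite{kgb} proved optimal bounds on this line and showed that it has no tricritical point. For finite $N$, Cubero \cite{cubero} compared simulated and asymptotic effective potentials. Bashiri and Menz \cite{bm} proved a local Cram\'er theorem for $P^{\rm eq}$ in their study of weak noise and $\theta>1$. It gives the density on compact sets with relative error $O(N^{-1/2})$, which does not determine the number of maxima.

Let us call a noise strength $D$ \emph{regular} if there is a $\theta_N(D)>0$ such that $P^{\rm eq}$ has exactly one local maximum for $0\le\theta\le\theta_N(D)$ and exactly two for $\theta>\theta_N(D)$. Let $D_N^*$ be the supremum of the values of $D$ that are not regular. Let $\nu_N(D)$ be the supremum over $\theta\ge0$ of the number of local maxima. Finally, put
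\begin{equation}
g(\tau)=\frac{3(\sin\tau-\tau\cos\tau)}{\tau^3},\qquad
\gamma_N=\begin{cases}\max g=1,&N\text{ even},\\ -\min g\approx0.086,&N\text{ odd}.\end{cases}
\end{equation}
We will prove three statements.

(i) For every $N\ge2$ we have $0<D_N^*<\infty$. As $N\to\infty$,
\begin{equation}
D_N^*=\frac{4}{\pi^2N}\left[\ln(\gamma_N\pi^4N^3)+o(1)\right].
\label{thr}
\end{equation}
Moreover, for any fixed $c>0$ and all large $N$, $\nu_N(D)\ge3$ whenever $0<D\le D_N^*-c/N$.

(ii) As $N\to\infty$, uniformly in $D>D_N^*$,
\begin{equation}
\theta_N(D)=\theta_\infty(D)\left[1-\frac1N+O(N^{-2})\right].
\label{line}
\end{equation}

(iii) If $ND\to\infty$ and $Ne^{-\pi^2ND/12}\to\infty$, then
\begin{equation}
\nu_N(D)=[1+o(1)]\,(24\pi)^{1/3}Ne^{-\pi^2ND/12}.
\label{count}
\end{equation}

We first reduce the problem to a convexity property. We then study that property for units that are nearly Gaussian, moderately anharmonic and nearly two-valued, and finally assemble (i)--(iii). Below, $c$ and $C$ denote positive constants. Limits are taken along arbitrary sequences of parameters and points satisfying the stated conditions, passing to subsequences when needed, so the resulting estimates are uniform.

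Measure $x_i$ in units of $D^{1/4}$, and set $m=s/D^{1/4}$, $a=(1-\theta)/\sqrt D$ and $\kappa=\theta/\sqrt D$. The Gibbs density of Eq.~(\ref{lang}) gives
\begin{equation}
P^{\rm eq}\propto e^{-N[W(m)-\kappa m^2/2]},\qquad W(m)=-\frac1N\ln f^{*N}(Nm),
\label{W}
\end{equation}
where $f=e^{-V}$, $V=x^4/4-ax^2/2$, and $f^{*N}$ is the $N$-fold convolution. The function $W$ is even and analytic. Define
\begin{equation}
v=m^2,\qquad r(m)=\frac{W'(m)}m=2\partial_vW,\qquad \Gamma_N(a)=a+W''(0).
\end{equation}
For $m>0$ the slope of $P^{\rm eq}$ has the sign of $\kappa-r$. If $r$ increases strictly, there is one maximum for $r(0)\ge\kappa$ and there are two otherwise. Since $a+\kappa=D^{-1/2}$, the first alternative reads $\Gamma_N(a)\ge D^{-1/2}$. We will see that $\Gamma_N\to0$ as $a\to-\infty$. Hence $D$ is regular if, for every $a\le D^{-1/2}$,
\begin{equation}
\partial_v^2W>0\ \text{ for all }m,\qquad \Gamma_N'(a)>0,\qquad W''(0)>0.
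\label{crit}
\end{equation}
At any regular $D$, continuity forces $\Gamma_N(a)=D^{-1/2}$ at $\theta=\theta_N(D)$. On the other hand, if $r(m_1)>\kappa>r(m_2)$ for some $0<m_1<m_2$, there are at least three maxima.

We use the exponential tilting of saddle point expansions and local Cram\'er theorems \cite{daniels,govw}. Let $M(h)=\int e^{hx}f\,dx$, and choose $h$ so that the density $e^{hx}f/M$ has mean $m$. Denote its variance by $\sigma^2$, and put $\Phi(k)=\langle e^{ik(x-m)}\rangle$ and $I(m)=hm-\ln M$, so that $I'=h$. Fourier inversion yields
\begin{equation}
W=I-\frac1N\ln\int\Phi^N\frac{dk}{2\pi}.
\label{four}
\end{equation}

Consider any smooth family of centered characteristic functions with the following uniform properties on $|k|\le3$. Each derivative in $k$ and in the parameters is bounded, $\sigma$ is bounded below, and $|\Phi|$ stays away from 1 outside each neighborhood of $k=0$. Then
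\begin{equation}
\int_{-3}^3\Phi^Ndk=\sqrt{\frac{2\pi}{N\sigma^2}}\,\left[1+O(N^{-1})\right],
\label{edge}
\end{equation}
and each parameter derivative of the error term is also $O(N^{-1})$. To see this, put $k=z/\sqrt N$ and expand $\ln\Phi$ for $|k|\le c$. With $c_n$ the cumulants,
\[
\Phi^N=e^{-\sigma^2z^2/2}\left[1+\frac{c_3(iz)^3}{6\sqrt N}\right]+O\!\left(N^{-1}e^{-cz^2}\right),
\]
and the parameter derivatives of the remainder obey the same type of bound. The odd term integrates to zero, and the range $c\le|k|\le3$ is exponentially small.

If the densities form a compact smooth family of Schwartz functions, the range $|k|>3$ is exponentially small as well. In that case
\begin{equation}
W=I+\frac{\ln(2\pi N\sigma^2)}{2N}+O(N^{-2}),
\label{cram}
\end{equation}
together with all derivatives.

We begin with nearly Gaussian units. Put $\omega^2=3m^2-a$, $\epsilon=\omega^{-2}$, $u=m/\omega$ and $x_i=m+y_i/\omega$. The terms linear in $y_i$ cancel because $\sum_iy_i=0$, so that
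\begin{equation}
W=V(m)+\frac{N-1}{2N}\ln\omega^2-\frac1N\ln w^{*N}(0),\qquad
w(y)=e^{-y^2/2-u\epsilon y^3-\epsilon^2y^4/4}.
\end{equation}
Fix $u_0^2<1/2$. Since $w\le e^{-(1/2-u^2)y^2}$, Eq.~(\ref{cram}) applies to $w$ for $|u|\le u_0$ and $|\epsilon|\le1$. The quantity $N^{-1}\ln w^{*N}(0)$ is even in $u$, even in $\epsilon$, and independent of $u$ at $\epsilon=0$. It is therefore a constant plus $\epsilon^2G_N(u^2,\epsilon)$, where each derivative of $G_N$ is bounded uniformly in $N$. Using $\partial_v=\epsilon[(1-3u^2)\partial_{u^2}-3\epsilon\partial_\epsilon]$, we find for all $N\ge2$ that
\begin{equation}
\partial_v^2W=\tfrac12+O(\epsilon^2),\qquad |u|\le u_0.
\label{gauss}
\end{equation}
At $m=0$, where $\epsilon=-1/a$, we also find
\begin{equation}
\Gamma_N=3(1-N^{-1})\epsilon+\epsilon^3J_N(\epsilon),\qquad J_N=J^{(0)}+N^{-1}J^{(1)}+O(N^{-2}),
\label{strong}
\end{equation}
with smooth $J^{(0)}$ and $J^{(1)}$. This expansion may be differentiated.

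For $a<0$ we have $u^2\le1/3$. Thus there is an $A$ such that Eq.~(\ref{crit}) holds for $a\le-A$ and every $N\ge2$, and $\Gamma_N\to0$ as $a\to-\infty$. Equation~(\ref{gauss}) also covers bounded $a$ with large $m$.

Next let $a$ and $m$ be bounded, so that Eq.~(\ref{cram}) applies to $f$. The even entire function $M(h)$ has order $4/3$, and all its zeros $\pm ik_n$ are imaginary \cite{polya,sg}. Hadamard's factorization gives
\[
\frac mh=\sum_n\frac2{h^2+k_n^2}.
\]
Hence $2\partial_v^2I=\partial_v(h/m)>0$, including at $v=0$, and $c_4<0$ at $m=0$.

Let $R(a)$ be the value of $\sigma^{-2}$ at $m=0$, and let $\Gamma=a+R$. The infinite size line is $\Gamma(a)=D^{-1/2}$. At $m=0$,
\[
\Gamma'=1-\frac{\langle x^4\rangle-\sigma^4}{2\sigma^4}=-\frac{c_4}{2\sigma^4}\in(0,1),\qquad
\frac12\partial_m^2\ln\sigma^2=\frac{c_4}{2\sigma^6}=-R\Gamma'.
\]
It follows that Eq.~(\ref{crit}) holds for bounded $a$ and large $N$, and that
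\begin{equation}
\Gamma_N=\Gamma-R\Gamma'\left[N^{-1}+O(N^{-2})\right].
\label{shift}
\end{equation}
By Eq.~(\ref{strong}), this estimate stays uniform as $a\to-\infty$, where $R\Gamma'\sim3\epsilon$.

There remains the case $a\to\infty$, in which Eq.~(\ref{cram}) is not uniform. We now measure $x$ and $m$ in units of $\sqrt a$ and keep the same symbols, so that $\Gamma_N=a+W''(0)/a$. Up to a constant factor, $f$ becomes $\exp[-(x^2-1)^2/4\delta]$, and $\kappa$ is replaced by $\beta$, where
\begin{equation}
\delta=\frac1{a^2}=\frac D{(1-\theta)^2}\ge D,\qquad \beta=\frac{\theta(1-\theta)}D.
\end{equation}
We assume $\delta\to0$ and $N\delta\to\infty$, and write
\begin{equation}
q=e^{-\pi^2N\delta/4},\qquad Q=\pi^4N^3q.
\end{equation}
For $m\ge1+c$, Eq.~(\ref{gauss}) gives $\partial_v^2W>0$, because $u^2=m^2/(3m^2-1)$. We may thus take $m\ge0$ with $\limsup m\le1$. Then $h\delta\to0$, since a positive limit of $h\delta$ would concentrate the tilted density at a point $x>1$.

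Let $p\le1/2$ be the tilted probability of $x<0$. By Laplace's method, the tilted laws conditioned on $x>0$ and on $x<0$ have means $\mu_\pm=\pm1+O(\sqrt\delta+h\delta)$ and variances $\frac\delta2[1+O(\sqrt\delta+h\delta)]$. Once centered and divided by $\sqrt\delta$, they have bounded moments and converge in total variation to a Gaussian. With $\Delta=\mu_+-\mu_-\to2$,
\begin{equation}
\sigma^2=p(1-p)\Delta^2+\tfrac\delta2[1+o(1)],\qquad
p\le\langle e^{-2hx}\,|\,x>0\rangle\le e^{-h}+C\delta .
\label{var}
\end{equation}
The last step is Chebyshev's inequality. Since $p$ decreases with $h$, the condition $p\gg\delta$ forces $h\le\ln(1/\delta)$.

For $\delta k^2\le1$, the centered characteristic function of either well is $e^{-\delta k^2/4}[1+o(\delta k^2)]$. Therefore
\begin{equation}
\Phi=e^{-\delta k^2/4}\left[B(k)+o(\delta k^2)\right],\qquad
B(k)=e^{ikp\Delta}\left(1-p+pe^{-ik\Delta}\right).
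\label{B}
\end{equation}
As $|B|^2=1-4p(1-p)\sin^2(k\Delta/2)$, we obtain
\begin{equation}
|\Phi|\le\exp\left[-\delta k^2/5-p\sin^2(k\Delta/2)\right],\qquad \delta k^2\le1.
\label{bound}
\end{equation}
For $\delta k^2\ge1$, the convergence in total variation and an integration by parts give $|\Phi|\le\min\{e^{-1/5},C/(\delta|k|)\}$. For fixed $j$ and $l$, and $b=3$ or 4, these bounds imply
\begin{equation}
\int_{|k|\ge b}|k|^j|\Phi|^{N-l}dk\le\frac{C\,e^{-b^2N\delta/5}}{\sqrt N\sigma}.
\label{tail}
\end{equation}
Indeed, by Eq.~(\ref{bound}) the part of $[n,n+1]$ with $\delta k^2\le1$ contributes at most $Cn^je^{-(N-l)\delta n^2/5}\min\{(Np)^{-1/2},(N\delta)^{-1/2}\}$, and we sum over $n\ge b$. The remaining range contributes at most $N^Ce^{-N/5}$. The exponential in Eq.~(\ref{tail}) is $o(q^{2/3})$ for $b=3$ and $o(q)$ for $b=4$.

Besides its peak at the origin, $\Phi^N$ has a side peak near $k=\pi$, of the kind familiar from smoothed lattice sums \cite{bobkov}. We evaluate it under the conditions
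\begin{equation}
N\delta\le3\ln N,\qquad Np\gg(N\delta)^2.
\label{cond}
\end{equation}
Then $p\gg\delta$, so $h\delta=O(\sqrt\delta)$ and the error in Eq.~(\ref{B}) is $O(\delta^{3/2})=o(1/N)$ on $[3,4]$. On that interval $|B|\ge1/2$. Put $k=2\pi/\Delta+\zeta$, where $2\pi/\Delta=\pi+O(\sqrt\delta)$. Since $B(k)=e^{2\pi ip}B(\zeta)$,
\[
\Phi^N=q\,e^{2\pi iNp}B(\zeta)^N\exp\left[O(N\delta|\zeta|)+o(1)\right].
\]
In the variable $z=\sqrt N\sigma\zeta$, the factor $B(\zeta)^N$ tends to $e^{-z^2/2}$ and is bounded by $e^{-cz^2}$, while $N\delta|\zeta|=o(|z|)$. Let $H(k)$ be bounded and tend to $H_0$ when $k\to\pi$ along our sequence. Dominated convergence gives
\begin{equation}
\int_3^4H\Phi^Ndk=(-1)^Nq\sqrt{\frac{2\pi}{N\sigma^2}}\left[H_0e^{-i\psi}+o(1)\right],\qquad \psi=\pi N(1-2p).
\label{peak}
\end{equation}
As a function of $m$, the phase satisfies
\begin{equation}
\psi(0)=0,\qquad \psi'=2\pi Np(1-p)\Delta/\sigma^2=\pi N[1+o(1)].
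\label{phase}
\end{equation}

We apply these estimates first for $m\ge c$. Keep the tilt fixed and set $\rho(X)=\int\Phi^Ne^{-ikX}dk$, so that $f^{*N}(Nm+X)\propto e^{-hX}\rho(X)$. Then
\begin{equation}
W'=h-(\ln\rho)'(0),\qquad W^{(j)}=-N^{j-1}(\ln\rho)^{(j)}(0)\quad(j\ge2).
\end{equation}
On $|k|\le3$, Eq.~(\ref{bound}) gives $|\Phi|\le e^{-c\sigma^2k^2}$. Also $\langle|x-m|^3\rangle\le C\sigma^2$ and $N\sigma^2\to\infty$, so Lyapunov's central limit theorem applies. With $Z$ a standard Gaussian variable,
\begin{equation}
\frac{\rho^{(j)}(0)}{\rho(0)}=\frac{\langle(-iZ)^j\rangle+o(1)}{(\sqrt N\sigma)^j}+T_j,
\label{mom}
\end{equation}
where $T_j=o(q^{2/3})$ is the contribution of $|k|>3$.

If $Np\le q^{-2/3}$, then $N\sigma^2=O(q^{-2/3})$, and Eq.~(\ref{mom}) yields
\[
\sigma^2(mW''-W')=m-h\sigma^2+o(1).
\]
When $h$ has a finite limit, necessarily positive, $m-h\sigma^2$ tends to $\tanh h-h/\cosh^2h>0$. When $h\to\infty$ it tends to 1, by Eq.~(\ref{var}). Consequently
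\begin{equation}
\partial_v^2W>0\qquad\text{if }m\ge c\text{ and }Np\le q^{-2/3}.
\label{outer}
\end{equation}
The second condition is automatic when $Q$ is bounded.

For $|m|\le1/2$ we need more precision. Let $W_0$ be given by Eq.~(\ref{four}) with the integral restricted to $|k|\le3$. Then
\[
W=W_0-N^{-1}\ln(1+\eta),\qquad \eta=\int_{|k|>3}\Phi^Ndk\Big/\int_{|k|\le3}\Phi^Ndk .
\]
Here both wells have weight at least $1/5$, and $x$ and $(x^2-1)^2/\delta$ have bounded moments. The derivatives of $\Phi$ with respect to $m$ and $\ln\delta$ are thus bounded by polynomials in $|k|$, and Eq.~(\ref{edge}) applies with these parameters. So $W_0$ obeys Eq.~(\ref{cram}). The cumulants converge to those of a variable with values $\pm1$, whence
\begin{equation}
W_0'\to\operatorname{artanh}m\ \text{ with all derivatives},\qquad W_0^{(4)}\ge2-o(1).
\label{smooth}
\end{equation}

By Eq.~(\ref{tail}), each derivative of $\eta$ of order $j$ in $(m,\ln\delta)$ is $O(N^je^{-9N\delta/5})$. If $N\delta>3\ln N$, the derivatives of $W-W_0$ up to order four are therefore $O(N^{-2})$. Otherwise Eq.~(\ref{cond}) holds. On $[3,4]$ we then have $\partial_m^j\Phi^N=N^j\Phi^N[(\partial_m\ln\Phi)^j+O(1/N)]$, and
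\[
\partial_m\ln\Phi=-ik+\frac{\langle(x-m)e^{ikx}\rangle}{\sigma^2\langle e^{ikx}\rangle}\to-i\pi\qquad(k\to\pi),
\]
because $e^{i\pi x}\to-1$ in both wells. We use Eq.~(\ref{peak}), add its complex conjugate for $[-4,-3]$, and bound $|k|\ge4$ by Eq.~(\ref{tail}). For each fixed $j$ the result is
\begin{equation}
W^{(j)}=W_0^{(j)}-2(-1)^N\pi^jN^{j-1}q\left[\cos(\psi+j\pi/2)+o(1)\right].
\label{osc}
\end{equation}

We can now prove (i). For an even function,
\[
\partial_v^2W=\frac{mW''-W'}{4m^3}=\frac18\int_0^1(1-y^2)\,W^{(4)}(my)\,dy .
\]
Suppose that $Q$ is bounded and $0\le m\le1/2$, and put $\tau=\pi Nm$. By Eq.~(\ref{smooth}), $\partial_v^2W_0\ge1/6-o(1)$, which settles the sign of $\partial_v^2W$ when $N\delta>3\ln N$. Otherwise we use Eq.~(\ref{osc}). If $\tau\to\infty$, the first expression shows that $W-W_0$ contributes only $O(Q/\tau^2)$. If $\tau$ is bounded, the second expression and Eq.~(\ref{phase}) give
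\begin{equation}
\partial_v^2W=\tfrac16\left[1-(-1)^NQ\,g(\tau)\right]+o(1).
\label{key}
\end{equation}
Together with Eq.~(\ref{outer}), this proves that $\partial_v^2W>0$ for all $m$ when $\limsup\gamma_NQ<1$.

For bounded $Q$ we also have $W''(0)\to1$ and $\partial_{\ln\delta}W''(0)=O(1)+o(N^2q^{2/3})=O(1)$. Therefore
\[
\Gamma_N'=1-\delta\,W''(0)-2\delta\,\partial_{\ln\delta}W''(0)\to1.
\]
Write $q_D$ and $Q_D$ for the values of $q$ and $Q$ at $\delta=D$, and note that $Q\le Q_D$. If $\gamma_NQ_D\le1-c$ and $N$ is large, the three ranges of $a$ establish Eq.~(\ref{crit}) for every $a\le D^{-1/2}$. All such $D$ are regular.

To complete Eq.~(\ref{thr}) and the sentence following it, we show that $\nu_N(D)\ge3$ for large $N$ when $\gamma_NQ_D\ge1+c$. Suppose first that $Q_D$ is bounded. As $\theta$ runs over $[0,2D]$, we have $N\delta=ND+o(1)$, while $\beta$ runs from 0 to $2+o(1)$. By Eq.~(\ref{key}), there are points $0<m_1<m_2$ of order $1/N$ with $r(m_1)>r(m_2)$ throughout this range of $\theta$. Both values tend to 1. By continuity, $\beta$ equals their average for some $\theta$, and three maxima result. If instead $Q_D\to\infty$ and $ND\to\infty$, the claim follows from (iii), proved below.

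If $ND$ is bounded, take $\theta=0$ and a subsequence of fixed parity with $ND\to\lambda$. Given the signs of the independent $x_i$, with sum $n$, we have $\sum_ix_i=\mu_+n+Y$. Here $Y$ is centered, has bounded variance, and tends in law to a Gaussian of variance $\lambda/2$ (a point mass if $\lambda=0$). The quantity $\sqrt N\,{\rm Prob}(n)$ is bounded, and tends to $\sqrt{2/\pi}$ for each $n$ of the parity of $N$. Chebyshev's inequality lets us sum over $n$. Hence $\sqrt N$ times the law of $\sum_ix_i$ converges locally to a periodic sum of Gaussians, which is not constant. If the number of maxima stayed bounded, the limit would be monotone over several periods, a contradiction.

It remains to treat fixed $N$. At $\theta=0$ and $D\to0$, the law of $S$ concentrates on $N+1\ge3$ points, so $D_N^*>0$. For finiteness we use a theorem of Brascamp and Lieb \cite{bl}. If $E(m,y)$ has a positive definite Hessian, the second derivative of $-\ln\int e^{-E}dy$ is at least the conditional average of $E_{mm}-E_{my}E_{yy}^{-1}E_{ym}$. Take $E=\sum_iV(m+y_i)$ on $\sum_iy_i=0$, in the units of Eq.~(\ref{W}). The averaged quantity is the minimum of $\sum_iV''(x_i)z_i^2$ subject to $\sum_iz_i=N$, which is at least $N\min_iV''(x_i)$. Thus, for $a<0$ and by continuity for $a=0$,
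\[
a+W''(m)\ge3\langle\min_ix_i^2\,|\,m\rangle>0 .
\]
The same positivity holds for $a+r$, and $r$ increases at large $m$ by Eq.~(\ref{gauss}). Compactness then provides an $a_0>0$, depending on $N$, such that $a+r(m)\ge a_0$ for all $m$ and $-A\le a\le a_0$. If $D^{-1/2}<a_0$, the density is monomodal for $-A\le a\le D^{-1/2}$, while Eq.~(\ref{crit}) holds for $a\le-A$. So $D$ is regular, and (i) follows.

We turn to (ii). By (i), $Q$ is bounded for $D>D_N^*$. The part $W-W_0$ then changes $W''(0)$ by $O(N^{-2})$, so Eq.~(\ref{shift}) also holds as $a\to\infty$, where $\Gamma'\to1$. The ratio $R\Gamma''/\Gamma'$ is bounded on the whole axis. For $a\to-\infty$ this follows from Eq.~(\ref{strong}). For $a\to\infty$ it follows because $R\sim1/a$ and $\Gamma'$ has a bounded derivative in $\ln\delta$. Moreover $|R'|\le1$. Hence $R$ and $\Gamma'$ vary by factors $1+O(1/N)$ over any interval of length $O(R/N)$.

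Let $a_N$ and $a_\infty$ be the values of $a$ on the two lines, so that $\Gamma_N(a_N)=\Gamma(a_\infty)$. Since $\Gamma$ is increasing, Eq.~(\ref{shift}) and the last observation give
\[
a_N-a_\infty=R(a_\infty)\left[N^{-1}+O(N^{-2})\right].
\]
Now $\theta=1-a\sqrt D$ and $\theta_\infty=R(a_\infty)\sqrt D$, which yields Eq.~(\ref{line}).

For the lower bound in (iii), fix a small $c$ and set $\ell=(1-c)(24\pi q_D)^{1/3}$. Then $\ell\to0$ and $N\ell\to\infty$. By continuity we can choose $\theta\in[0,2D]$ with $\beta=W_0''(0)+\ell^2/4$, and for this coupling $q\sim q_D$. On $|m|\le\ell$, Eq.~(\ref{smooth}) gives
\[
|W_0'-\beta m|=\left|\frac{m^3}3-\frac{\ell^2m}4\right|+o(\ell^3)\le\frac{\ell^3}{12}+o(\ell^3)<2\pi q(1-c).
\]
The oscillating term of Eq.~(\ref{osc}) with $j=1$ has amplitude $2\pi q$. So $W'-\beta m$ changes sign at least $[2+o(1)]N\ell$ times, and $P^{\rm eq}$ has at least $[1+o(1)]N\ell$ maxima.

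For the upper bound, take any sequence of couplings. If $a$ is bounded above, or if $a\to\infty$ with $Q\to0$, there are at most two maxima. We may therefore assume $a\to\infty$ and $Q\ge c$, so that $N\delta\le3\ln N$ and $N^4q\to\infty$. On $|m|\le1/2$ the oscillating term then dominates Eq.~(\ref{osc}) for $j=5,6$. Hence $W^{(5)}$ vanishes only near the points where $\psi$ is a multiple of $\pi$, and at most once near each. By Rolle's theorem, an interval of length $L$ contains at most
\begin{equation}
[1+o(1)]NL+O(1)
\label{rolle}
\end{equation}
zeros of $W'-\beta m$.

These zeros lie in the set where $|W_0'-\beta m|\le2\pi q[1+o(1)]$. Since $W_0^{(4)}\ge2-o(1)$, this set consists of at most three intervals. We bound their total length $L$ by a known divided difference argument \cite{rogers}. The set contains four points whose mutual distances are at least those of $0,L/4,3L/4,L$. The third divided difference of $W_0'-\beta m$ at these points is at least $1/3-o(1)$ and at most $64\pi q[1+o(1)]/L^3$. Therefore $L\le[2+o(1)](24\pi q)^{1/3}$.

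The range $m\ge1/2$ splits into two intervals. Where $Np\le q^{-2/3}$ there is at most one zero, by Eq.~(\ref{outer}). Where $Np\ge q^{-2/3}$ we have $(\sqrt N\sigma)^{-1}=O(q^{1/3})$, and Eq.~(\ref{mom}) gives $W'=h+o(q^{1/3})$. The derivative of $h/m$ is $(m-h\sigma^2)/(m^2\sigma^2)\ge c$. The zeros are thus confined to an interval of length $o(q^{1/3})$.

On that interval Eq.~(\ref{cond}) holds, and Eq.~(\ref{peak}) gives $T_j=2(-1)^N\pi^jq[\cos(\psi+j\pi/2)+o(1)]$. Expand $(\ln\rho)^{(j)}(0)$ in the ratios of Eq.~(\ref{mom}). For $j=5,6$, all terms other than $T_j$ are $O(q^{4/3})$. So $W^{(5)}$ and $W^{(6)}$ have the same oscillating form as before, and Eq.~(\ref{rolle}) leaves only $o(Nq^{1/3})+O(1)$ zeros. In total, $P^{\rm eq}$ has at most $[2+o(1)]N(24\pi q)^{1/3}+O(1)$ critical points. Maxima alternate with minima and $q\le q_D$, so Eq.~(\ref{count}) is proved.

These results carry over to the effective Langevin equation of Ref.~\cite{source}. Averaging Eq.~(\ref{lang}) over $i$, and differentiating the Gibbs density along the direction $(1,\ldots,1)$, gives the equilibrium Kramers-Moyal coefficients
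\begin{equation}
D^{(1)}(s)=s-\langle x_1^3\,|\,S=s\rangle=\frac DN\frac{d}{ds}\ln P^{\rm eq}(s),\qquad D^{(2)}=\frac DN .
\end{equation}
This is the known effective potential description \cite{cubero,ll}. By (i) and (ii), for $D>D_N^*$ the drift changes sign once or three times, according to the side of the line (\ref{line}). In the regime of (iii), the largest number of sign changes is asymptotic to $2(24\pi)^{1/3}Ne^{-\pi^2ND/12}$. No polynomial of fixed degree can reproduce that structure, including the cubic of Ref.~\cite{pikovsky} and the quintic fits of Ref.~\cite{source}.

In conclusion, a large array has a single monomodal to bimodal transition at every noise strength above the threshold of Eq.~(\ref{thr}). The relative displacement of the line from its infinite size position is $-1/N$ to leading order, whatever the noise. Below the threshold the mean resolves individual units changing wells, and the largest number of maxima follows Eq.~(\ref{count}). For $D=4\alpha\ln N/(\pi^2N)$ with $0<\alpha<3$, it grows as $(24\pi)^{1/3}N^{1-\alpha/3}$. The existence of a finite threshold holds for every $N\ge2$. The three formulas are asymptotic and their error constants have not been evaluated, so we make no quantitative claim for a particular size such as $N=10$.

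\end{document}
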